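\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\dt}{\partial_t}
\newcommand{\dth}{\partial_\vartheta}
\newcommand{\iO}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}[1]{\|#1\|_H}
\newcommand{\nV}[1]{\|#1\|_V}
\newcommand{\nW}[1]{\|#1\|_W}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\oU}{\overline U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\ym}{\mathfrak m}

\begin{document}

\title{\bf Failure of the vanishing viscosity limit\\
for a nonstandard Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}
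\maketitle
\vskip-1.5cm

\begin{abstract}
We let the viscosity $\delta$ tend to zero in Podio-Guidugli's system for phase
segregation. The limit is always a measure-valued solution of the inviscid system,
and we prove that in general it is nothing better. For the logarithmic double-well
potential and the coupling of the original model, we construct solutions in a ball
whose initial data converge in $H^2$ to a compatible state and whose order parameter
rotates with angular speed of order $\delta^{-1/2}$. They have no strongly convergent
subsequence, and their viscous dissipation does not tend to zero. Their weak limit does
not solve the inviscid system, although that system has a strong solution with the
same data. For a suitable smooth convex potential and a quadratic coupling, convergence
fails in any given domain, for an open set of compatible data independent of~$\delta$.
\end{abstract}

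\section{Introduction}

The subject of this paper is the vanishing viscosity limit in a PDE system for phase
segregation on an atomic lattice. The model is due to Podio-Guidugli \cite{Podio},
and its analysis was begun by Colli, Gilardi, Podio-Guidugli and Sprekels
\cite{CGPS3,CGPS6}.

The unknowns are the \emph{chemical potential} $\mu\geq0$ and the \emph{order
parameter} $\rho\in(0,1)$. They satisfy
\begin{align}
 (\eps+2g(\rho))\,\dt\mu+\mu\,\dt g(\rho)-\Delta\mu&=0
   &&\hbox{in }Q:=\Omega\times(0,T),\label{prima}\\
 \delta\,\dt\rho-\Delta\rho+f'(\rho)&=\mu g'(\rho)&&\hbox{in }Q,\label{seconda}\\
 \partial_\nu\mu=\partial_\nu\rho&=0&&\hbox{on }\Gamma\times(0,T),\label{bc}\\
 \mu|_{t=0}=\mu_0,\quad\rho|_{t=0}&=\rho_0&&\hbox{in }\Omega,\label{cauchy}
\end{align}
where $\Omega\subset\mathbb R^3$ is a bounded domain with smooth boundary $\Gamma$ and
outward normal~$\nu$. The functions $f$ and $g\geq0$ determine the free energy density
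$-(\eps/2+g(\rho))\mu+f(\rho)+\frac12|\nabla\rho|^2$. The standard choice is
\begin{equation}\label{log}
 g(r)=r,\qquad f(r)=\alpha_1\{r\ln r+(1-r)\ln(1-r)\}+\alpha_2\,r(1-r),
 \qquad\alpha_2>2\alpha_1>0 .
\end{equation}

In \cite{Podio} one has $\eps=\delta=0$. The two parameters were added in \cite{CGPS3}
in order to obtain a well-posed problem, and the same paper asks what happens when they
tend to zero. For fixed $\eps,\delta>0$, the theory was extended to general
nonlinearities in \cite{CGPS6}, and a time discretization with error estimates of order
one was given in \cite{CGKPS}. The removal of the parameters is described in
\cite{CGPS4} as the final aim of this line of research. The limit $\eps\searrow0$ was
carried out in \cite{CGPS4,CGS}, while the limit $\delta\searrow0$ was left open. As
recalled in the introduction of \cite{CGS}, the problem with $\delta=0$ can have
infinitely many solutions. This leaves room for the expectation that the viscous
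solutions converge to one of them. We show that this expectation is false.

We fix $\eps>0$ and, as in \cite{CGKS}, we use the unknown
\[
 u:=a(\rho)\mu,\qquad\hbox{where}\quad a:=(\eps+2g)^{1/2}\quad\hbox{and}\quad b:=1/a .
\]
Equations \eqref{prima}--\eqref{seconda} become
\begin{gather}
 \dt u=b(\rho)\,\Delta\bigl(b(\rho)u\bigr),\label{uno}\\
 \delta\,\dt\rho-\Delta\rho+f'(\rho)=a'(\rho)u .\label{due}
\end{gather}
Thus, \eqref{due} is a fast gradient flow for the energy
\[
 \mathcal E(\rho,u):=\iO\Bigl(\frac12|\nabla\rho|^2+f(\rho)-a(\rho)u\Bigr).
\]
We first show that $u$ converges strongly as $\delta\searrow0$, and that $\rho$
generates a Young measure on the critical points of $\mathcal E(\cdot,u(t))$.
The question is whether this measure is a Dirac mass.

Our main result is that it need not be, even for \eqref{log}. The mechanism is the
following. In a ball, and for axisymmetric $u$, the nonsymmetric critical points form
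circles. A nonsymmetric $\rho$ distorts $u$ through \eqref{uno}, and the distortion
exerts a torque on~$\rho$. If $u$ is concentrated near the center, the torque drives the
pattern away from the positions it has just occupied. A distortion of size $\delta^{1/2}$
sustains a rotation with speed $\delta^{-1/2}$, and such a rotation keeps the distortion
at size $\delta^{1/2}$. The dissipation $\delta\int_Q|\dt\rho|^2$ is then of order one.

The rotating patterns are unstable, and the initial data that produce them depend on
$\delta$, although they converge in $H^2$. We therefore give a second example, with fixed
data and stable under perturbations of them. There, $\mathcal E(\cdot,u)$ is convex and
$f$ is affine on an interval. We do not know whether convergence can fail for
\eqref{log} with data independent of~$\delta$.

These results contrast with those for related problems. For the quasi-stationary phase
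field system, oscillations in time of the approximating solutions are ruled out by
unique continuation or analyticity \cite{PS,Sch}, or by a gradient flow structure
\cite{RS}. For singularly perturbed gradient flows with a prescribed time-dependent
energy, compactness holds if the critical points are isolated \cite{AR} or, more
generally, if the critical set is totally disconnected except at countably many
times \cite{ARS}. In our examples, the coupled evolution itself keeps a continuum of
critical points in existence for a whole time interval, and drives $\rho$ along it.

In the main construction, we first find an approximate solution with an exponentially
small error, by an iteration on shrinking domains of complex time. This idea goes back
to Neishtadt \cite{Nei} (see also \cite{KW}), and we combine it with maximal regularity
in interpolation spaces \cite{DG}. The use of a very accurate approximation to offset a
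fast linear growth is familiar from \cite{Gre}. One direction grows too fast even for
this, and we control it by Wa\.zewski's shooting argument \cite{Waz}.

Section~\ref{Main} contains the assumptions and the statements. The measure-valued
limit is obtained in Section~\ref{Conv}. The main theorem is proved in
Sections~\ref{Appr} and~\ref{Exact}, and Section~\ref{Fixed} treats the example with
fixed data.

\section{Main results}\label{Main}

We use the spaces
\[
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
 W:=\{v\in H^2(\Omega):\ \partial_\nu v=0\hbox{ on }\Gamma\},
\]
and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\sca{v,w}:=\iO vw$.
Our standing assumptions are those of \cite{CGKPS}:
\begin{align}
 &f=f_1+f_2,\quad f_1\in C^2(0,1)\hbox{ convex and nonnegative},\quad
   f_1'(0^+)=-\infty,\quad f_1'(1^-)=+\infty,\label{hpf}\\
 &f_2,\,g\in C^2[0,1],\quad g\geq0,\label{hpg}\\
 &\mu_0\in V\cap L^\infty(\Omega),\quad\mu_0\geq0,\quad\rho_0\in W,\quad
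   0<\rho_0<1\hbox{ in }\overline\Omega.\label{hpdati}
\end{align}
We call the data \emph{compatible} if
\begin{equation}\label{compat}
 -\Delta\rho_0+f'(\rho_0)=\mu_0g'(\rho_0).
\end{equation}
The following result is known; see \cite{CGPS3,CGPS6} and \cite[Thm.~2.1]{CGKPS},
where the constants are normalized to one.

\begin{theorem}\label{Known}
Assume \eqref{hpf}--\eqref{hpdati} and $\eps,\delta,T>0$. Then problem
\eqref{prima}--\eqref{cauchy} has exactly one solution with $\mu\geq0$, $0<\rho<1$,
$f'(\rho)\in L^\infty(0,T;H)$ and
\[
 \mu\in H^1(0,T;H)\cap L^2(0,T;W),\quad
 \rho\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W).
\]
Moreover, $\mu$ is bounded and $\rho$ stays away from $0$ and $1$.
\end{theorem}

For fixed $\delta$, the estimates of \cite[Sect.~4]{CGKPS} bound these norms in terms of
the data. By compactness and uniqueness, the solution therefore depends continuously in
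$C^0([0,T];H)^2$ on data in $W^2$ satisfying \eqref{hpdati}.

Our first statement describes the limit for arbitrary data.

\begin{theorem}\label{Young}
Assume \eqref{hpf}--\eqref{hpg} and $\delta_n\searrow0$. Let $(\mu_n,\rho_n)$ be
solutions with $\delta=\delta_n$ such that
$\nH{\mu_n(0)}+\nV{\rho_n(0)}+\iO f_1(\rho_n(0))$ is bounded. Then, along a subsequence,
$u_n:=a(\rho_n)\mu_n$ converges in $L^2(Q)$ to some $u$, and $\rho_n$ generates a Young
measure $(\ym_t)$ on $W$. For a.a.\ $t$, the measure $\ym_t$ is concentrated on the
solutions $z$ of $-\Delta z+f'(z)=a'(z)u(t)$, and
\begin{equation}\label{mv}
 \int_Qu\,\dt v+\int_0^T\!\!\int_W\sca{u,b(z)\Delta(b(z)v)}\,d\ym_t(z)\,dt=0
 \quad\hbox{for all }v\in C^1_c((0,T);W).
\end{equation}
\end{theorem}

If the $\ym_t$ are Dirac masses, this is the weak form of \eqref{uno}--\eqref{due} with
$\delta=0$. We come to the main result. Let $O_\vartheta$ be the rotation by the angle
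$\vartheta$ about the $x_3$-axis, let $\dth:=x_1\partial_2-x_2\partial_1$, and let
$\Lambda$ be the first positive Neumann eigenvalue of the unit ball.

\begin{theorem}\label{Rotating}
In addition to \eqref{hpf}--\eqref{hpg}, assume that $f$ and $g$ are analytic near $1/2$,
and that
\begin{equation}\label{hprot}
 f(1-r)=f(r),\qquad f''(1/2)<0<f^{(4)}(1/2),\qquad g'(1/2)\neq0 .
\end{equation}
Let $\Omega$ be a ball centered at the origin, with radius $\ell$ larger than and
sufficiently close to $\ell_0:=(\Lambda/|f''(1/2)|)^{1/2}$. Then there are $T>0$, a
sequence $\delta_n\searrow0$, and solutions $(\mu_n,\rho_n)$ with $\delta=\delta_n$,
having the following properties.
\begin{itemize}
\item[$i)$] The initial data converge in $W\times W$ to compatible data
$(\mu_0,\rho_0)$, with $\mu_0>0$ and $0<\rho_0<1$ in $\overline\Omega$.
\item[$ii)$] There are $R\in C^1([0,T];W)$, with $\dth R(t)\not\equiv0$ for all $t$, a
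function $\varpi>0$ on $[0,T]$, and phases $\Phi_n$, such that
\[
 \rho_n(x,t)-R(O_{\Phi_n(t)}x,t)\to0\quad\hbox{and}\quad
 \delta_n^{1/2}\Phi_n'(t)\to\varpi(t)\quad\hbox{uniformly.}
\]
Hence $\ym_t$ is the uniform measure on the circle
$\{R(t)\circ O_\vartheta\}_\vartheta$, and no subsequence of $(\rho_n)$ converges
in $L^1(Q)$.
\item[$iii)$] For every $t\in(0,T]$,
\[
 \lim_{n\to\infty}\delta_n\int_0^t\nH{\dt\rho_n}^2=\int_0^t\varpi^2\nH{\dth R}^2>0 .
\]
\item[$iv)$] The sequence $(\mu_n,\rho_n)$ converges weakly in $L^2(Q)^2$ to a pair
$(\bar\mu,\bar\rho)\in C^1([0,T];W)^2$, which does not satisfy \eqref{prima} at any
time $t\in[0,T]$.
\item[$v)$] Problem \eqref{prima}--\eqref{cauchy} with $\delta=0$ and data
$(\mu_0,\rho_0)$ has a solution whose components belong to
$W^{1,\infty}(0,T;H)\cap L^\infty(0,T;W)$.
\end{itemize}
\end{theorem}

\begin{remark}
The functions \eqref{log} satisfy \eqref{hprot}. Moreover, $\rho_n$ stays as close to
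$1/2$ as we wish if $\ell$ is close to $\ell_0$. By taking $\eps=1/2$ and $g(r)=r-1/4$
near $r=1/2$, we obtain the same conclusions for $\eps=0$ and $g(r)=r$, that is, for the
equation $2\rho\,\dt\mu+\mu\,\dt\rho-\Delta\mu=0$ of \cite{Podio}.
\end{remark}

\begin{theorem}\label{Fixeddata}
Let $\eps=1$ and let $\Omega$ be any bounded smooth domain. There are a convex
$f\in C^\infty(0,1)$ and a quadratic polynomial $g$ satisfying \eqref{hpf}--\eqref{hpg},
smooth compatible data independent of $\delta$, and $T,C>0$, such that the corresponding
solutions $(\mu_\delta,\rho_\delta)$ satisfy
\begin{equation}\label{anomaly}
 \liminf_{\delta\searrow0}\ \delta\int_{t_1}^{t_2}\nH{\dt\rho_\delta}^2\geq C(t_2-t_1)
 \qquad\hbox{for }0\leq t_1<t_2\leq T .
\end{equation}
Along no sequence $\delta\searrow0$ does $\rho_\delta$ converge in
$L^1(\Omega\times(t_1,t_2))$, and no weak limit point of $(\mu_\delta,\rho_\delta)$
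solves \eqref{seconda}--\eqref{bc} with $\delta=0$. The same holds, with other $T$ and
$C$, for all smooth compatible data satisfying \eqref{hpdati} whose second component is
close enough to $\rho_0$ in $C^2(\overline\Omega)$.
\end{theorem}

\begin{remark}
It follows that no error estimate like those of \cite{CGKPS} can be uniform in
$\delta$, whatever the scheme. Indeed, suppose that the functions $\rho_\delta$ of
Theorem~\ref{Fixeddata} were approximated in $L^2(Q)$, uniformly in $\delta$, by functions
piecewise linear in time on given grids. Then their space averages would be precompact in
$L^2(0,T)$, and this is excluded in Section~\ref{Fixed}.
\end{remark}

We often use the embeddings $V\subset L^6(\Omega)$ and $W\subset C^0(\overline\Omega)$,
and the inequalities of H\"older and Young, without mention. The letter $c$ denotes
positive constants that may change from line to line and never depend on~$\delta$.

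\section{Convergence}\label{Conv}

We prove Theorem~\ref{Young}. The index $n$ is omitted in the estimates.

\step{First a priori estimate}
We test \eqref{uno} by $u$ and \eqref{due} by $\dt\rho$. Since
$\iO a(\rho)\dt u=\iO\Delta\mu=0$, we find that
\begin{equation}\label{identities}
 \frac12\frac d{dt}\nH u^2+\nH{\nabla\mu}^2=0,\qquad
 \frac d{dt}\mathcal E(\rho,u)+\delta\nH{\dt\rho}^2=0 .
\end{equation}
Hence $u$ is bounded in $L^\infty(0,T;H)$, $\mu$ in $L^2(0,T;V)$, $\rho$ in
$L^\infty(0,T;V)$, and $\delta^{1/2}\dt\rho$ in $L^2(Q)$.

\step{Second a priori estimate}
On testing \eqref{due} by $-\Delta\rho$ and using the convexity of $f_1$, we bound $\rho$
in $L^2(0,T;W)$. Moreover, $\nabla u=a(\rho)\nabla\mu+a'(\rho)\mu\nabla\rho$ is bounded in
$L^2(0,T;L^{3/2}(\Omega))$. Finally, $\dt u$ is bounded in $L^2(0,T;W^*)$, because
$\sca{\dt u,v}=-\sca{\nabla\mu,\nabla(b(\rho)v)}$ and $\nV{b(\rho)v}\leq c\nW v$.

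\step{Limit and conclusion}
By the Aubin--Lions lemma, a subsequence of $(u_n)$ converges in $L^2(Q)$ to some
$u\in L^\infty(0,T;H)$. By \cite[Thm.~3.2]{RS}, for a further subsequence there is a
measurable family of probability measures $\ym_t$ on $W$ such that
\[
 \int_0^T\!\!\int_W\Xi(t,z)\,d\ym_t(z)\,dt\leq\liminf_{n\to\infty}\int_0^T\Xi(t,\rho_n(t))\,dt
\]
whenever $\Xi$ is measurable and sequentially weakly lower semicontinuous in $z$, and the
negative parts of $\Xi(\cdot,\rho_n)$ are uniformly integrable.

We first take $\Xi=\nH{-\Delta z+f'(z)-a'(z)u(t)}$, with $\Xi=+\infty$ unless $0<z<1$ a.e.\
and $f'(z)\in H$. The right-hand side vanishes by \eqref{due}, and the assertion on the
support follows. Next, for $0\leq z\leq1$, the Gagliardo--Nirenberg inequality gives
\[
 \nH{b(z)\Delta(b(z)v)}\leq c\,(1+\nW z)\nW v ,
\]
and the function on the left is weakly sequentially continuous in $z\in W$. So we may
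replace $u_n$ by $u$ in the weak form of \eqref{uno}, and then take
$\Xi=\pm\sca{u(t),b(z)\Delta(b(z)v(t))}$. This proves \eqref{mv}.\qed

\section{Approximate rotating waves}\label{Appr}

We begin the proof of Theorem~\ref{Rotating}. On replacing $x,t,\mu$ by $x/\ell$,
$t/\ell^2$, $\ell^2\mu$, we may assume that $\Omega$ is the unit ball, provided that $f$
is replaced by $\kappa f$ with $\kappa:=\ell^2$. In this section and in the next one, all
unknowns are even in $x_3$, and $H,V,W$ denote the corresponding subspaces. In this
section they are complex spaces, and $\sca{\cdot,\cdot}$ is bilinear.

Let $Pv$ be the mean of $v\circ O_\vartheta$ over $\vartheta$, and $P^\perp:=I-P$. The
eigenspace of $\Lambda$ is spanned by $\varphi=x_1\varphi_0(|x|)$ and $\dth\varphi$, where
$\varphi_0(0)\neq0$ and $\nH\varphi=\nH{\dth\varphi}=1$. We write $a_0,a_0',b_0,b_0'$ for
the values of $a,a',b,b'$ at $1/2$, and $d:=b_0^2$.

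Five small positive parameters are used. They are fixed in this order:
\[
 \hbox{first }\gamma,\quad\hbox{then $A$ and $\tau_0$},\quad\hbox{then }\sigma;
 \qquad\hbox{finally, }\eta\searrow0\quad\hbox{and}\quad\delta:=\sigma\eta^2 .
\]
In this section, $c$ depends on none of them, while $c_A$ may depend on $\gamma,A,\tau_0$.

\step{Function spaces}
For $j\geq0$, let $E_j$ be the spectral projection of the Neumann realization of
$I-\Delta$ for the interval $[4^j,4^{j+1})$. We set
\begin{gather*}
 X:=(H,V)_{1/2,\infty},\qquad\|v\|_X:=\sup_j2^{j/2}\nH{E_jv},\\
 X_2:=\{v\in W:\Delta v\in X\},\qquad\|v\|_{X_2}:=\|v-\Delta v\|_X .
\end{gather*}
The embedding $X_2\subset W$ is compact, and $\dth$ is bounded from $X_2$ into $X$.
Multiplication by a function of $W$ is bounded on $H$ and on $V$, hence on $X$. A product
of two $H^1$ functions belongs to $W^{1,3/2}(\Omega)\subset H^{1/2}(\Omega)$, and even
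functions of $H^{1/2}(\Omega)$ belong to $X$. Therefore $X_2$ is a Banach algebra, and
$a,b,f'$ act holomorphically on $X_2$ near the constant $1/2$. In particular,
\[
 \cK(A,z)U:=A^{-1}\bigl\{b(R)\Delta(b(R)U)-d\Delta U\bigr\},\qquad R=\tfrac12+Az,
\]
defines an operator $\cK(A,z)\in\mathcal L(X_2,X)$ that is holomorphic in $(A,z)$ near
$(0,\varphi)$. Its value at $(0,\varphi)$ is
\[
 \cK_0U:=b_0b_0'\bigl(\varphi\,\Delta U+\Delta(\varphi U)\bigr).
\]
If $U$ is axisymmetric, then $\dth^2\cK_0U=-\cK_0U$, whence $P\cK_0U=0$.

\step{A circle of equilibria}
We apply the theorem on bifurcation from a simple eigenvalue \cite{CR} to the equation
$-\Delta R+\kappa f'(R)=0$, in the class where $R-1/2$ is odd in $x_1$ and even in $x_2$.
As $f'$ is odd about $1/2$, we get smooth solutions
\[
 R_A=\tfrac12+Az_A,\qquad z_A=\varphi+O(A^2)\hbox{ in }X_2,\qquad
 \kappa=\ell_0^2+\kappa_2A^2+O(A^4).
\]
Testing by $\varphi$ gives
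$\kappa_2|f''(1/2)|=\frac16\ell_0^2f^{(4)}(1/2)\iO\varphi^4>0$. So every $\ell$ slightly
larger than $\ell_0$ corresponds to a small $A>0$. Note that $PR_A=1/2$.

The operator $L_A:=-\Delta+\kappa f''(R_A)$ on $H$ is a small perturbation of
$-\Delta-\Lambda$. It has one eigenvalue near $-\Lambda$, two near zero, and the others
are positive. It commutes with the reflection of $x_2$, which separates the two small
eigenvalues. One of them is zero, with the eigenfunction $\xi:=\dth z_A$. By first-order
perturbation theory, the other one is
\[
 \Bigl(-\kappa_2|f''(\tfrac12)|+\tfrac12\ell_0^2f^{(4)}(\tfrac12)\iO\varphi^4\Bigr)A^2+O(A^4)
 =2\kappa_2|f''(\tfrac12)|A^2+O(A^4)>0 .
\]
Thus \emph{$L_A$ has exactly one negative eigenvalue, and its kernel is spanned by $\xi$}.
Let $\Pi$ be the orthogonal projection onto $\xi^\perp$. The map
\[
 \Pi X_2\ni y\mapsto\Pi\bigl[-\Delta R+\kappa f'(R)\bigr]\in\Pi X,\qquad R=R_A+A^2y,
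\]
vanishes at $y=0$ and has an invertible derivative there. We denote by $\Theta$ its
holomorphic local inverse, which depends on~$A$.

\step{The leading order}
Since $\varphi(0)=0$ and $\nabla\varphi(0)\neq0$, there is a smooth radial function $U_*>0$,
constant on a shell $\Sigma$ adjacent to $\Gamma$, such that
\[
 \iO U_*\bigl(2|\nabla\varphi|^2-3\Lambda\varphi^2\bigr)>0 .
\]
It suffices to add a small constant to a bump at the origin. Integration by parts shows
that this integral equals $\sca{\varphi,\cK_0U_*}/(b_0b_0')$. Moreover,
$-a_0'b_0b_0'=(a_0')^2/a_0^3>0$. Hence we can define
\[
 \omega_*:=\bigl(-a_0'\sca{\varphi,\cK_0U_*}\bigr)^{1/2}>0,\qquad
 Y_*:=-\omega_*^{-1}\dth\cK_0U_* .
\]
The function $Y_*$ is smooth and is a multiple of $\dth\varphi$ on $\Sigma$, so that
$Y_*\in P^\perp X_2$. By construction,
\begin{equation}\label{base}
 \omega_*\dth Y_*=\cK_0U_*\qquad\hbox{and}\qquad\omega_*=a_0'\sca{\dth\varphi,Y_*}.
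\end{equation}

\step{The equations in a rotating frame}
We look for $\rho=R(t)\circ O_{\Phi(t)}$ and $u=\sigma U(t)\circ O_{\Phi(t)}$, with
$\Phi'=\omega(t)/\eta$. Equations \eqref{uno}--\eqref{due} then read $G_1=G_2=0$, where
\begin{align}
 G_1&:=\dt U+\eta^{-1}\omega\,\dth U-b(R)\Delta(b(R)U),\label{G1}\\
 G_2&:=\sigma\eta^2\dt R+\sigma\eta\,\omega\,\dth R-\Delta R+\kappa f'(R)-\sigma a'(R)U .
 \label{G2}
\end{align}
We write
\[
 U=\oU+\eta AY,\qquad R=\tfrac12+Az,\qquad z=z_A+Ay,
\]
and take as the unknown $Z=(\oU,Y,\omega,y)$, in the space
\begin{gather*}
 \cZ:=PX_2\times P^\perp X_2\times\mathbb C\times\Pi X_2,\\
 \|Z\|_\cZ:=\|\oU\|_{X_2}+\|\dth Y\|_X+\eta\|Y\|_{X_2}+|\omega|+\|y\|_{X_2}.
\end{gather*}
Note that $\|Y\|_X\leq\|\dth Y\|_X$. We set $Z_*:=(U_*,Y_*,\omega_*,0)$. The
\emph{residual} $\mathcal R(Z)$ takes its values in
$\cX:=PX\times P^\perp X\times\mathbb C\times\Pi X_2$ and has the components
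\begin{align*}
 \mathcal R_1&:=\dt\oU-d\Delta\oU-AP\cK(A,z)U,\\
 \mathcal R_2&:=\eta\,\dt Y+\omega\,\dth Y-\eta d\Delta Y-P^\perp\cK(A,z)U,\\
 \mathcal R_3&:=\eta\sca{\dt z,\dth z}+\omega\sca{\dth z,\dth z}-\sca{a'(R)\dth z,Y},\\
 \mathcal R_4&:=y-\Theta\bigl(\sigma\Pi[a'(R)U-\eta\,\omega\,\dth R-\eta^2\dt R]\bigr).
\end{align*}
By rotational invariance, $\sca{-\Delta R+\kappa f'(R),\dth R}=0$ and
$\sca{a'(R)\oU,\dth R}=0$. It follows that
\[
 G_1=\mathcal R_1+A\mathcal R_2,\qquad
 \sca{G_2,\dth z}=\sigma\eta A\,\mathcal R_3,\qquad
 \nH{\Pi G_2}\leq c_A\|\mathcal R_4\|_{X_2}.
\]
As $\sca{\xi,\dth z}$ is close to $1$, we obtain
\begin{equation}\label{Gbound}
 \nH{G_1}+\nH{G_2}\leq c_A\|\mathcal R(Z)\|_\cX .
\end{equation}

We can write $\mathcal R(Z)=(\dt\oU,0,0,0)+\mathcal F(Z,\eta\,\dt Z)$, where
$\mathcal F(Z,\dot Z)$ is holomorphic on the convex set
\[
 \mathcal B:=\{\|Z-Z_*\|_\cZ<\gamma,\ \|\dot Z\|_\cZ<1\}.
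\]
We compare its derivative with the operator
\[
 \mathcal MZ:=\bigl(-d\Delta\oU,\ \ \omega_*\dth Y-\eta d\Delta Y+\omega\,\dth Y_*-\cK_0\oU,
 \ \ \omega-a_0'\sca{\dth\varphi,Y},\ \ y\bigr).
\]
On $\mathcal B$ we have $\|z-\varphi\|_{X_2}\leq cA$ and $\|\eta AY\|_{X_2}\leq cA$. The
variable $y$ enters the first three components only through $Ay$, and the argument of
$\Theta$ carries the factor $\sigma$. By differentiating term by term, we find that
\begin{equation}\label{derivative}
 \|D_Z\mathcal F-\mathcal M\|\leq c(\gamma+A)+c_A\sigma
 \qquad\hbox{and}\qquad\|D_{\dot Z}\mathcal F\|\leq C_1\qquad\hbox{on }\mathcal B,
\end{equation}
in the norm of $\mathcal L(\cZ,\cX)$, with $C_1$ independent of the small parameters.

\step{The linear problem}
For $0<\tau\leq1$, let
$D_\tau:=\{t\in\mathbb C:|\mathrm{Re}\,t|+|\mathrm{Im}\,t|<\tau\}$. We claim that, for
every bounded holomorphic $F:D_\tau\to\cX$, the equation
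\begin{equation}\label{linear}
 (\dt\oU,0,0,0)+\mathcal MZ=F
\end{equation}
has a holomorphic solution with $\sup\|Z\|_\cZ\leq C_0\sup\|F\|_\cX$, where $C_0$ is
independent of $\tau$ and of the small parameters.

We take $y=F_4$ and $\oU(t)=\int_{-\tau}^te^{d(t-s)\Delta}F_1(s)\,ds$, along the segment.
There $|\arg(t-s)|\leq\pi/4$. Hence, for $j\geq1$,
\[
 \nH{E_j(I-\Delta)\oU(t)}\leq4^{j+1}\int_0^\infty e^{-d(4^j-1)s/\sqrt2}\,ds\ \sup\nH{E_jF_1}
 \leq c\sup\nH{E_jF_1},
\]
and the same bound is obvious for $j=0$. So $\oU$ is bounded in $X_2$. It is holomorphic
with values in $X_2$, since every $E_j\oU$ is holomorphic.

Next, the Neumann Laplacian and $\dth$ have a common basis of eigenfunctions. On
$P^\perp H$, the operator $\omega_*\dth-\eta d\Delta$ has the eigenvalues
$il\omega_*+\eta d\lambda$, with $l\in\mathbb Z\setminus\{0\}$ and $\lambda\geq\Lambda$.
Their modulus is at least a fixed multiple of $|l|+\eta(1+\lambda)$. Its inverse $S$
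therefore satisfies
\[
 \|\dth Sv\|_X+\eta\|Sv\|_{X_2}\leq c\|v\|_X .
\]
The second component of \eqref{linear} gives $Y=S(F_2+\cK_0\oU-\omega\,\dth Y_*)$, and the
third one becomes
\[
 \omega\bigl(1+a_0'\sca{\dth\varphi,S\dth Y_*}\bigr)=F_3+a_0'\sca{\dth\varphi,S(F_2+\cK_0\oU)}.
\]
We have $\omega_*S\dth Y_*=Y_*+\eta d\,S\Delta Y_*=Y_*+O(\eta)$ in $X$. By \eqref{base}, the
factor of $\omega$ is $2+O(\eta)$. The claim follows.

\step{Iteration}
We choose $\gamma,A,\sigma$ so that the first bound in \eqref{derivative} is at most
$1/(4C_0)$. We set $M:=6C_0C_1$ and $\tau_k:=\tau_0-kM\eta$, and we start from
\[
 Z_0(t):=\bigl(e^{d(t+\tau_0)\Delta}U_*,\,Y_*,\,\omega_*,\,0\bigr),\qquad t\in D_{\tau_0}.
\]
As $\Delta U_*\in X_2$, we have $\|Z_0-Z_*\|_\cZ\leq c\tau_0$ and $\|\dt Z_0\|_\cZ\leq c$.
Given $Z_k$ on $D_{\tau_k}$, put $\beta_k:=\sup_{D_{\tau_k}}\|\mathcal R(Z_k)\|_\cX$. By
\eqref{base},
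\[
 \beta_0\leq c(\tau_0+A+\eta)+c_A\sigma .
\]
Let $Z_k^+$ solve \eqref{linear} on $D_{\tau_k}$ with $F=-\mathcal R(Z_k)$, and let
$Z_{k+1}:=Z_k+Z_k^+$ on $D_{\tau_{k+1}}$. On the latter set, Cauchy's estimate gives
\[
 \|Z_k^+\|_\cZ\leq C_0\beta_k\qquad\hbox{and}\qquad
 \|\eta\,\dt Z_k^+\|_\cZ\leq\sqrt2\,C_0\beta_k/M .
\]
Moreover,
\[
 \mathcal R(Z_{k+1})=\mathcal F(Z_{k+1},\eta\,\dt Z_{k+1})-\mathcal F(Z_k,\eta\,\dt Z_k)
 -\mathcal MZ_k^+ .
\]
As long as the arguments belong to $\mathcal B$, \eqref{derivative} yields
$\beta_{k+1}\leq(1/4+\sqrt2/6)\beta_k\leq\beta_k/2$. They do remain in $\mathcal B$ if
$\tau_0,A,\sigma,\eta$ are small, since, by induction,
\[
 \|Z_k-Z_*\|_\cZ\leq c\tau_0+2C_0\beta_0\leq\gamma/2,\qquad
 \|\eta\,\dt Z_k\|_\cZ\leq c\eta+3C_0\beta_0/M<1 .
\]
We stop at $k=\lfloor\tau_0/(2M\eta)\rfloor$. Then $Z:=Z_k$ is defined on $D_{\tau_0/2}$,
and its residual is at most $2^{-k}\beta_0$. It is real for real $t$, because every step
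commutes with complex conjugation. The formula for $\mathcal R_4$ gives
$\|y\|_{X_2}\leq c_A\sigma$ for small $\eta$. By Cauchy's estimate and \eqref{Gbound}, we
have proved the following.

\begin{proposition}\label{Approx}
There is $K_0>0$ such that, for all small $\eta$, there is a real $Z=(\oU,Y,\omega,y)$
on $[0,\tau_0/4]$ satisfying
\begin{gather}
 \|Z-Z_*\|_\cZ\leq\gamma/2,\quad\|\dt Z\|_\cZ+\|\dt^2Z\|_\cZ\leq c_A,\quad
 \|y\|_{X_2}+\|\dt y\|_{X_2}\leq c_A\sigma,\label{Zbound}\\
 \nH{G_1}+\nH{G_2}\leq c_A\,e^{-3K_0/\eta}.\label{resid}
\end{gather}
\end{proposition}

In particular, $\omega\geq\omega_*/2$ and $U\geq\frac12\min U_*$, if $\gamma$ and $A$ are small.

\section{Proof of Theorem \ref{Rotating}}\label{Exact}

We now find exact solutions near those of Proposition~\ref{Approx}. Except in the last
two steps, $c$ may depend on $\gamma,A,\tau_0,\sigma$. It never depends on $\eta$, which
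is as small as needed.

\step{The linearized operator}
The operator $-\Delta+\kappa f''(R)-\sigma a''(R)U$ differs from $L_A$ by a potential
bounded by $c_A\sigma$. Let $\lambda_1\leq\lambda_2\leq\dots$ be its eigenvalues, and let
$\hat\psi_j$ be normalized eigenfunctions, with $\hat\psi_1>0$. If $\sigma$ is small, then
$\lambda_1\leq-\Lambda/2$, $|\lambda_2|\leq c_A\sigma$, $\lambda_3\geq1/c_A$, and
$|\sca{\dth z,\hat\psi_2}|\geq1/2$. We test \eqref{G2} by $\dth\hat\psi_2$ and integrate by
parts in $\vartheta$. This gives
\[
 \lambda_2\sca{\dth R,\hat\psi_2}=\sigma\sca{a'(R)\dth U,\hat\psi_2}
 +\sca{\sigma\eta^2\dt R+\sigma\eta\,\omega\,\dth R-G_2,\dth\hat\psi_2}.
\]
Since $\dth U=\eta A\,\dth Y$, we infer the essential bound $|\lambda_2|\leq c\eta$.

We return to the fixed frame by setting $\Phi(t):=\eta^{-1}\int_0^t\omega$ and
\[
 \tilde\rho:=R\circ O_\Phi,\quad\tilde u:=\sigma U\circ O_\Phi,\quad
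 \psi_j:=\hat\psi_j\circ O_\Phi,\quad
 L:=-\Delta+\kappa f''(\tilde\rho)-a''(\tilde\rho)\tilde u .
\]
The functions $\tilde\rho,\tilde u,\psi_1,\psi_2$ are bounded in $W$. The pair
$(\tilde u,\tilde\rho)$ solves \eqref{uno}--\eqref{due} up to errors $e_1,e_2$ with
$\nH{e_i}\leq c\,e^{-3K_0/\eta}$. The eigenvalue $\lambda_1$ is uniformly separated from
the others, so that $\dt\hat\psi_1$ is bounded in $H$ by \eqref{Zbound}. Hence
$\nH{\dt\psi_1}\leq c/\eta$.

\step{A family of solutions}
For a constant $K$ to be chosen, let
\[
 B(t):=e^{(Kt-2K_0)/\eta}\qquad\hbox{and}\qquad T:=\min\{K_0/K,\tau_0/4\},
\]
so that $B\leq e^{-K_0/\eta}$ on $[0,T]$. For $|\alpha_0|\leq B(0)$, let $(u,\rho)$ be the
solution with the initial values
\[
 u(0)=\tilde u(0),\qquad\rho(0)=\tilde\rho(0)+\alpha_0\psi_1(0).
\]
It exists by Theorem~\ref{Known}, and it is even in $x_3$ by uniqueness. We set
\[
 w:=u-\tilde u,\qquad r:=\rho-\tilde\rho,\qquad\alpha:=\sca{r,\psi_1},\qquad p:=r-\alpha\psi_1,
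 \qquad q:=p-\sca{r,\psi_2}\psi_2 .
\]
The information on the spectrum yields
\begin{equation}\label{coerc}
 \sca{Lp,p}\geq c^{-1}\nV q^2-c\eta\nH r^2\qquad\hbox{and}\qquad\nW{r-q}\leq c\nH r .
\end{equation}
In the next three steps, we work on an interval $[0,t^*]\subset[0,T]$ where
\begin{equation}\label{boot}
 |\alpha|\leq B\qquad\hbox{and}\qquad\|r\|_\infty\leq\eta .
\end{equation}

\step{First a priori estimate}
By \eqref{due}, \eqref{boot} and Taylor's formula,
\begin{equation}\label{req}
 \delta\,\dt r+Lr=N,\qquad\hbox{with}\quad|N|\leq c\,(|w|+\eta|r|+|e_2|).
\end{equation}
We test by $\psi_1$ and by $r$, and we recall that $\nH p^2=\nH r^2-\alpha^2$. We get
\begin{gather}
 \delta\alpha'=-\lambda_1\alpha+\sca{N,\psi_1}+\delta\sca{r,\dt\psi_1},\label{alpha}\\
 \frac\delta2\frac d{dt}\nH p^2+\sca{Lp,p}=\sca{N,p}-\delta\alpha\sca{r,\dt\psi_1}.\nonumber
\end{gather}
We divide the second identity by $\delta=\sigma\eta^2$ and use \eqref{coerc}, together
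with $\delta\nH{\dt\psi_1}\leq c\eta$. We obtain
\begin{equation}\label{pest}
 \frac d{dt}\nH p^2+\frac{\nV q^2}{c\,\eta^2}
 \leq\frac c\eta\Bigl(\nH r^2+\frac{\nH w^2}{\eta^2}+\frac{\nH{e_2}^2}{\eta^2}\Bigr).
\end{equation}

\step{Second a priori estimate}
We write $b$ for $b(\rho)$ and $\tilde b$ for $b(\tilde\rho)$. By \eqref{uno},
\[
 \dt w=b\,\Delta(bw)+b\,\Delta\bigl((b-\tilde b)\tilde u\bigr)
 +(b-\tilde b)\,\Delta(\tilde b\tilde u)-e_1 .
\]
We test by $w$. The first term on the right gives $-\nH{\nabla(bw)}^2$. For the second
one, we split
\[
 (b-\tilde b)\tilde u=b'(\tilde\rho)\,\tilde u\,(r-q)+v,\qquad
 v:=b'(\tilde\rho)\,\tilde u\,q+\bigl(b-\tilde b-b'(\tilde\rho)r\bigr)\tilde u .
\]
By \eqref{coerc}, the first part is bounded in $W$ by $c\nH r$. Since $\nabla\tilde\rho$ and
$\nabla\tilde u$ are bounded in $L^6(\Omega)$, we also have
\[
 \nV v\leq c\nV q+c\|r\|_\infty\nV r\leq c\nV q+c\eta\nH r .
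\]
Therefore,
\[
 \sca{\Delta((b-\tilde b)\tilde u),bw}\leq c\nH r\nH w+c\bigl(\nV q+\eta\nH r\bigr)\nH{\nabla(bw)}.
\]
As $\Delta(\tilde b\tilde u)$ is bounded in $H$, the third term contributes at most
\[
 c\|r-q\|_\infty\nH w+c\|q\|_4\|bw\|_4
 \leq c\nH r\nH w+c\nV q\bigl(\nH{\nabla(bw)}+\nH w\bigr).
\]
We absorb the gradient terms and divide by $\eta^2$, so that
\begin{equation}\label{west}
 \frac d{dt}\frac{\nH w^2}{\eta^2}\leq c\,\frac{\nV q^2}{\eta^2}
 +\frac c\eta\Bigl(\nH r^2+\frac{\nH w^2}{\eta^2}+\frac{\nH{e_1}^2}{\eta^2}\Bigr).
\end{equation}

\step{Consequence}
Let $E:=\nH p^2+C_2\eta^{-2}\nH w^2$, where $C_2>0$ is so small that the terms with $q$
disappear from the corresponding combination of \eqref{pest} and \eqref{west}. Since
$\eta^{-2}\nH{e_i}^2\leq e^{-4K_0/\eta}\leq B^2$, we get
\[
 E'\leq C_3\,\eta^{-1}(E+2B^2),\qquad E(0)=0,
\]
with $C_3$ independent of $K$. We now choose $K:=2C_3$. Then
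$(E-B^2)'\leq C_3\eta^{-1}(E-B^2)$, whence $E\leq B^2$ and
\begin{equation}\label{close}
 \nH r+\eta^{-1}\nH w\leq cB .
\end{equation}
By \eqref{req}, the function $\delta\,\dt r-\Delta r+r$ is then bounded in $H$ by
$c\,e^{-K_0/\eta}$. The norm of $e^{s(\Delta-I)}$ from $H$ to $L^\infty(\Omega)$ is at most
$c\,e^{-s}(1+s^{-3/4})$, which is integrable on $(0,\infty)$. Duhamel's formula in the
time $t/\delta$ yields
\begin{equation}\label{sup}
 \|r\|_\infty\leq c\,e^{-K_0/\eta}<\eta/2 .
\end{equation}
As $r$ is continuous in $\overline Q$, the second condition in \eqref{boot} holds as long
as the first one does. Finally, at a time when $|\alpha|=B$, \eqref{alpha} and \eqref{close}
give
\begin{equation}\label{exit}
 \delta\,|\alpha|'\geq(\Lambda/2-c\eta)B>\sigma K\eta B=\delta B' .
\end{equation}

\step{Choice of the initial value}
Suppose that, for every $\alpha_0\in[-B(0),B(0)]$, the function $|\alpha|$ reaches $B$ before
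the time $T$. By \eqref{exit}, the first crossing is transversal. By continuous dependence
on the data, the sign of $\alpha$ at that crossing is a locally constant function of
$\alpha_0$. But this sign is $\pm1$ for $\alpha_0=\pm B(0)$, a contradiction. Hence there
is an $\alpha_0$ for which \eqref{boot}, \eqref{close} and \eqref{sup} hold on $[0,T]$. We
fix it. On testing \eqref{req} by $\dt r$, we also see that
\begin{equation}\label{dtr}
 \delta\int_0^T\nH{\dt r}^2\leq\nH{\nabla r(0)}^2+c\,\delta^{-1}e^{-2K_0/\eta}\to0 .
\end{equation}

\step{Limit}
By \eqref{Zbound} and the compactness of $X_2\subset W$, there is a sequence
$\eta_n\searrow0$ along which $(\oU,R,\omega)$ converges in
$C^1([0,T];W\times W\times\mathbb R)$. From now on, these symbols denote the limits.
Moreover, $\eta Y$ is bounded in $X_2$ and tends to zero in $X$, so that it tends to zero
in $W$, uniformly in time. From \eqref{G1}--\eqref{G2} and \eqref{resid}, we obtain
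\begin{equation}\label{averaged}
 \dt\oU=P\bigl[b(R)\Delta(b(R)\oU)\bigr],\qquad-\Delta R+\kappa f'(R)=\sigma a'(R)\oU .
\end{equation}
The data converge in $W$ to $\rho_0=R(0)$ and $\mu_0=\sigma b(R(0))\oU(0)$, which proves~$i)$.

The uniform convergences in $ii)$ follow from \eqref{sup}, with $\varpi=\sigma^{1/2}\omega$.
The functions $\eta_n\Phi_n'$ are bounded below and bounded in $C^1[0,T]$. An integration by
parts then shows that $e^{il\Phi_n}\rightharpoonup0$ in $L^2(0,T)$ for every integer
$l\neq0$. So the phases are equidistributed, and the rest of $ii)$ follows. Assertion $iii)$
is a consequence of \eqref{dtr} and of the formula
$\delta^{1/2}\dt\tilde\rho=\sigma^{1/2}(\omega\,\dth R+\eta\,\dt R)\circ O_\Phi$ for the
approximate solutions.

\step{The weak limit is not a solution}
Here $c$ and $c_A$ are as in Section~\ref{Appr}. By $ii)$ and \eqref{close}, the weak limits
are $\bar\rho=PR$ and $\bar\mu=\sigma\oU\,Pb(R)$. Let $\mathcal D$ be the left-hand side of
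\eqref{prima}, evaluated on this pair. We set $b_1:=Pb(R_A)$ and $b_2:=P^\perp b(R_A)$.
Recall that $\|R-R_A\|_{C^1([0,T];W)}\leq c_A\sigma$ and $PR_A=1/2$. By \eqref{averaged}, up
to an error bounded in $H$ by $c_A\sigma$, the function $\mathcal D/\sigma$ equals
\[
 a_0^2b_1P\bigl[b(R_A)\Delta(b(R_A)\oU)\bigr]-\Delta(b_1\oU)
 =(a_0^2b_1^2-1)\,\Delta(b_1\oU)+a_0^2b_1P\bigl[b_2\Delta(b_2\oU)\bigr].
\]
In $W$, we have $a_0b_1=1+O(A^2)$, $b_2=Ab_0'\varphi+O(A^2)$ and $\oU=U_*+O(\gamma)$. On the
shell $\Sigma$, where $U_*$ is constant, the last expression is therefore
\[
 A^2\bigl\{-a_0(b_0')^2\Lambda\,U_*\,P(\varphi^2)+O(\gamma+A)\bigr\}\qquad\hbox{in }L^2(\Sigma).
\]
If $\gamma$, $A$ and then $\sigma$ are small, $\mathcal D(t)\neq0$ for every $t$. This
proves~$iv)$.

\step{A solution of the inviscid problem}
Let $\mathcal U$ be the set of the real $U\in X_2$ that are even in $x_2$ and satisfy
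$\|U-U_*\|_{X_2}\leq\gamma$. For $U\in\mathcal U$ and small $\sigma$, the contraction
principle gives a unique solution $y(U)$, in the unit ball of $\Pi X_2$, of
\[
 y=\Theta\bigl(\sigma\Pi[a'(R_A+A^2y)U]\bigr).
\]
It is even in $x_2$, and $\|y(U)-y(U')\|_{X_2}\leq c_A\sigma\|U-U'\|_X$. Since $\xi$ is odd
in $x_2$, the function $\rho=R_A+A^2y(U)$ solves \eqref{due} with $\delta=0$ and
$u=\sigma U$. For $U=\oU(0)$, it equals $\rho_0$, by the limit of $\mathcal R_4$.
It remains to solve
\[
 \dt U-d\Delta U=A\,\cK\bigl(A,z_A+Ay(U)\bigr)U,\qquad U(0)=\oU(0).
\]
The right-hand side is bounded by $cA$, and has Lipschitz constant $cA$, as a map from
$\mathcal U$ to $X$. Moreover, $\|e^{dt\Delta}\oU(0)-U_*\|_{X_2}\leq\gamma/2+c\tau_0$ for
$t\leq T$. By the estimate of the heat equation proved for \eqref{linear}, the contraction
principle applies in the set of the functions of $C^0([0,T];H)$ with values in $\mathcal U$,
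endowed with the supremum norm of $X_2$. For the solution, $\dt U$ is bounded in $X$, so
that $\rho$ is Lipschitz continuous with values in $W$. This proves $v)$, and
Theorem~\ref{Rotating}.\qed

\section{Proof of Theorem \ref{Fixeddata}}\label{Fixed}

We take $g(r)=\beta r+\beta^2r^2/2$, so that $a(r)=1+\beta r$. We take a smooth convex $f$
satisfying \eqref{hpf} with $f'=m/\beta$ on a compact interval $J\subset(0,1)$. The
constants $\beta,m>0$ and the interval $J$ are chosen below. As long as $\rho$ takes its
values in $J$, the functions $p:=1+\beta\rho$ and $v:=\beta^2u$ satisfy
\begin{equation}\label{pv}
 \delta\,\dt p-\Delta p=v-m,\qquad\dt v=p^{-1}\Delta(v/p).
\end{equation}
Let $[\,\cdot\,]$ denote the mean over $\Omega$. We write $p=s(t)+\zeta$, with $[\zeta]$
constant in time. Then
\begin{equation}\label{split}
 \delta s'=[v]-m,\qquad\delta\,\dt\zeta-\Delta\zeta=v-[v].
\end{equation}
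On differentiating the first equation, we find that $s$ obeys Newton's law
\begin{equation}\label{newton}
 \delta s''=h(s,\zeta,v):=\Bigl[\frac v{s+\zeta}\,\Delta\frac1{s+\zeta}\Bigr].
\end{equation}
We choose the data in such a way that $s$ oscillates in a potential well.

\step{Choice of the data}
Compatibility means that $v_0=m-\Delta\zeta_0$. Put $h_0(s):=h(s,\zeta_0,v_0)$. An
integration by parts gives
\[
 |\Omega|\,h_0(s)=\iO\frac{|\Delta\zeta_0|^2}{(s+\zeta_0)^3}
 -\iO\frac{(m+2\Delta\zeta_0)\,|\nabla\zeta_0|^2}{(s+\zeta_0)^4}.
\]
Take a nonzero $\zeta_*\in C_c^\infty(\Omega)$ with $\zeta_*\geq0$, and let
\[
 I(s):=s^3\iO(s+\zeta_*)^{-4}|\nabla\zeta_*|^2>0 .
\]
Since $|\nabla\zeta_*|^2\leq c\,\zeta_*$, dominated convergence shows that $I(0^+)=0$. So
there are $0<s_1<s_2$ with $I(s_1)<I(s_2)$. On multiplying $\zeta_*,s_1,s_2$ by a common
factor, we may assume that $s_1>3$. Take $\chi\in C_c^\infty(\Omega)$, with support disjoint
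from that of $\zeta_*$, such that $I(s_1)<\frac12\iO\chi^2<I(s_2)$. We set
\[
 \zeta_0:=\zeta_*+m^{-3/2}\chi\cos(mx_1).
\]
As $m\to\infty$, we have $\zeta_0\to\zeta_*$ in $C^1(\overline\Omega)$ and
$\Delta\zeta_0=-m^{1/2}\chi\cos(mx_1)+O(1)$. Hence
\[
 m^{-1}|\Omega|\,s^3h_0(s)\to\frac12\iO\chi^2-I(s).
\]
We fix $m$ so large that
\begin{equation}\label{well}
 v_0>0,\qquad\|\zeta_0-\zeta_*\|_\infty<1/2,\qquad h_0(s_1)>0>h_0(s_2).
\end{equation}
Let $\Psi(s,\zeta,v):=-\int_{s_1}^sh(s',\zeta,v)\,ds'$ and $\Psi_0:=\Psi(\cdot,\zeta_0,v_0)$.
By \eqref{well}, the minimum of $\Psi_0$ on $[s_1,s_2]$ is less than both endpoint values.
By Sard's theorem, there is $s_0\in(s_1,s_2)$ such that $E_0:=\Psi_0(s_0)$ is a regular
value, less than both endpoint values. Thus, for some $C_4>0$,
\begin{equation}\label{regular}
 E_0<\min\{\Psi_0(s_1),\Psi_0(s_2)\},\qquad
 h_0^2+|\Psi_0-E_0|>C_4\quad\hbox{on }[s_1,s_2].
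\end{equation}
Finally, we take $\beta$ so large that
$J:=\{r:2\leq1+\beta r\leq s_2+\max\zeta_*+1\}$ lies in $(0,1)$. The data are those for which
$p(0)=s_0+\zeta_0$ and $v(0)=v_0$. They are smooth and compatible, so that $s'(0)=0$ and
$\dt\zeta(0)=0$. Conditions \eqref{well}--\eqref{regular} persist under small $C^2$
perturbations of $\zeta_0$, and they are all that we use. This accounts for the last
sentence of the theorem.

\step{First a priori estimate}
Let $[0,T_\delta]\subset[0,1]$ be the largest interval on which
\begin{equation}\label{region}
 s_1\leq s\leq s_2,\qquad\|\zeta-\zeta_0\|_\infty\leq1/2,\qquad\nW{\zeta-\zeta_0}\leq1 .
\end{equation}
There, $\rho$ takes its values in $J$, and $b:=1/p$ is bounded in $W$ and bounded away from
zero. We write the second equation of \eqref{pv} as
\[
 \dt v-b^2\Delta v=2b\nabla b\cdot\nabla v+b\,v\,\Delta b .
\]
The norm of the right-hand side in $H$ is at most $c(\|\nabla v\|_3+\|v\|_\infty)$. By
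compactness, this is bounded by an arbitrarily small multiple of $\nH{\Delta v}$ plus
$c\nH v$, and $\nH v\leq\nH{v_0}$ by \eqref{identities}. On testing by $-\Delta v$, we bound
$v$ in $L^\infty(0,T_\delta;V)\cap L^2(0,T_\delta;W)$, and hence $\dt v$ in
$L^2(0,T_\delta;H)$.

\step{Second a priori estimate}
By \eqref{split}, $\dt\zeta$ has zero mean and zero initial value, and it solves a linear
heat equation with source $\dt v-[\dt v]$. In particular, $\zeta$ is continuous with values
in $W$ while $\rho$ stays in $J$. Testing that equation by $-\Delta\dt\zeta$, we conclude that
\begin{equation}\label{slow}
 \|\dt v\|_{L^2(0,T_\delta;H)}+\|\dt\zeta\|_{L^2(0,T_\delta;W)}\leq c .
\end{equation}

\step{Consequence}
The functions $h$ and $\Psi$ have bounded derivatives with respect to
$(s,\zeta,v)\in\mathbb R\times W\times H$, on the set where \eqref{region} holds and
$\nH v\leq\nH{v_0}$. By \eqref{newton},
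\[
 \frac d{dt}\Bigl(\frac\delta2|s'|^2+\Psi(s,\zeta,v)\Bigr)=D_\zeta\Psi\,\dt\zeta+D_v\Psi\,\dt v .
\]
Therefore, \eqref{slow} yields
\begin{equation}\label{osc}
 \Bigl|\frac\delta2|s'|^2+\Psi_0(s)-E_0\Bigr|+|\delta s''-h_0(s)|+\nW{\zeta-\zeta_0}
 \leq c\,t^{1/2}\quad\hbox{on }[0,T_\delta].
\end{equation}
By \eqref{regular}, there is $T>0$ independent of $\delta$ such that the inequalities
\eqref{region} are strict for $t\leq\min\{T,T_\delta\}$. So $T_\delta\geq T$. Moreover,
$|\delta s'|\leq c\,\delta^{1/2}$ on $[0,T]$.

\step{Dissipation}
By \eqref{osc} and an integration by parts,
\begin{align*}
 \int_{t_1}^{t_2}h_0(s)^2&\leq\int_{t_1}^{t_2}\delta s''h_0(s)+c\,T^{1/2}(t_2-t_1)\\
 &\leq c\,\delta\int_{t_1}^{t_2}|s'|^2+c\,\delta^{1/2}+c\,T^{1/2}(t_2-t_1).
\end{align*}
Again by \eqref{osc}, the integral of $|\Psi_0(s)-E_0|$ has the same bound. We add the two
inequalities, use \eqref{regular}, and decrease $T$ if necessary. We obtain
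\begin{equation}\label{lower}
 \liminf_{\delta\searrow0}\ \delta\int_{t_1}^{t_2}|s'|^2\geq c^{-1}(t_2-t_1).
\end{equation}
This implies \eqref{anomaly}, since $\beta^2\nH{\dt\rho}^2\geq|\Omega|\,|s'|^2$.

\step{Limit and conclusion}
For every smooth function $\phi$ of time, \eqref{newton} gives
\[
 \delta\int_{t_1}^{t_2}|s'|^2
 =\delta s'(s-\phi)\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}h\,(s-\phi)+\int_{t_1}^{t_2}\delta s'\phi'
 \leq c\,\|s-\phi\|_{L^1(t_1,t_2)}+c_\phi\,\delta^{1/2}.
\]
If $s$ converged in $L^1(t_1,t_2)$ along a sequence $\delta\searrow0$, we could take $\phi$
close to its limit and contradict \eqref{lower}. So neither $s$ nor $\rho_\delta$ converges
strongly along any sequence.

Now let $(\bar\mu,\bar\rho)$ be a weak limit point, and $\bar p:=1+\beta\bar\rho$. By the
above estimates, along a subsequence, $\zeta\to\bar\zeta$ uniformly and $v\to\bar v$ in
$C^0([0,T];H)$. Here $\bar v\geq0$ and, by \eqref{split}, $[\bar v]=m$. Moreover, $s$ generates
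a Young measure $\mathfrak n_t$ on $[s_1,s_2]$. As $s$ does not converge strongly,
$\mathfrak n_t$ is not a Dirac mass for $t$ in a set of positive measure. Since
$\beta^2\mu=v/p$, Jensen's inequality gives, for such $t$,
\[
 \beta^2[\bar p\,\bar\mu]
 =\Bigl[\bar v\int(s+\bar\zeta)\,d\mathfrak n_t(s)\int\frac{d\mathfrak n_t(s)}{s+\bar\zeta}\Bigr]>m .
\]
On the other hand, $\bar\rho$ takes its values in $J$ and $g'(\bar\rho)=\beta\bar p$. If
\eqref{seconda}--\eqref{bc} held with $\delta=0$, integration over $\Omega$ would give
$\beta^2[\bar p\,\bar\mu]=m$. This contradiction completes the proof.\qed

\end{document}
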